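\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Hermitian $u$-invariants of semi-global fields]
{A short computation of hermitian $u$-invariants over function fields of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E39. Secondary: 14H05, 16W10}
\keywords{hermitian form, u-invariant, p-adic curve, Galois descent}
\begin{abstract}
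Let $F$ be the function field of a curve over a non-dyadic $p$-adic field.
We give a short proof of Wu's theorem that the orthogonal and symplectic $u$-invariants are $6$ and $2$ for a quaternion division algebra over $F$, and $5$ and $3$ for a biquaternion division algebra.
It needs neither a Hasse principle for hermitian forms nor an analysis of ramification.
The same proof shows that the unitary $u$-invariant of a quaternion division algebra is at most $4$, with equality under a local condition.
That condition is missing from the original statement: when it fails, the value is $3$ or $1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All fields have characteristic different from $2$, and all division algebras are finite-dimensional.
Let $D$ be a division algebra of degree $d$ with an involution $\sigma$, let $k$ be the field of central elements fixed by $\sigma$, and let $\varepsilon=\pm1$.
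The \textit{hermitian $u$-invariant} $u(D,\sigma,\varepsilon)$ is the supremum of the ranks $\dim_D V$ of the anisotropic $\varepsilon$-hermitian spaces $(V,h)$ over $(D,\sigma)$.
The values $h(x,x)$ lie in $\Sym^\varepsilon(D,\sigma)=\{a\in D\mid \sigma(a)=\varepsilon a\}$, and we put
\[
\rho(D,\sigma,\varepsilon)=\frac{\dim_k\Sym^\varepsilon(D,\sigma)}{\dim_k D}.
\]
For given $D$ and $k$ there are three cases \cite[2.2]{Mah}, \cite[2.6, 2.17]{inv}:
\[
\begin{array}{l|c|c}
(\sigma,\varepsilon)&u(D,\sigma,\varepsilon)&\rho(D,\sigma,\varepsilon)\\ \hline
(\text{orthogonal},1)\text{ or }(\text{symplectic},-1)&u^+(D)&(d+1)/(2d)\\
(\text{orthogonal},-1)\text{ or }(\text{symplectic},1)&u^-(D)&(d-1)/(2d)\\
(\text{unitary},\pm1)&u^0(D/k)&1/2
\end{array}
\]

Section~\ref{upper} contains the following upper bound, valid for every prime $p$.

\begin{thm}\label{bound}
If $k$ is finitely generated of transcendence degree $m$ over a $p$-adic field, then
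$u(D,\sigma,\varepsilon)\le 2^{m+2}\rho(D,\sigma,\varepsilon)$.
\end{thm}

By a \textit{semi-global field} we mean here the function field $F$ of a curve over a $p$-adic field with $p\neq2$.
A discrete valuation $v$ of $F$ is \textit{divisorial} if it comes from a point of codimension one on a regular proper model of the curve.
Its residue field is then a $p$-adic field or a global function field of characteristic $p$.
The completion is written $F_v$.

For division algebras of period $2$ over $F$, Parihar and Suresh \cite{PS} improved bounds of Mahmoudi \cite{Mah} to $u^+(D)\le14$ and $u^-(D)\le8$.
The exact values are due to Wu \cite[Thm.~1.2]{Wu1}.
In Section~\ref{exact} we reprove his theorem in the following form; each value in it equals $8\rho$.

\begin{thm}\label{main}
Let $D$ be a central division algebra over a semi-global field $F$, and let $L$ be a quadratic field extension of $F$.

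\noindent
(1) If $D$ is a quaternion algebra, then $u^+(D)=6$ and $u^-(D)=2$.

\noindent
(2) If $D$ is a quaternion algebra and $D\otimes_FL$ is division, then $u^0(D\otimes_FL/F)\le4$.
Equality holds if $D\otimes_FL\otimes_FF_v$ is division for some divisorial $v$.

\noindent
(3) If $D$ is a biquaternion algebra, then $u^+(D)=5$ and $u^-(D)=3$.
\end{thm}

Parts (1) and (3) are exactly as in \cite{Wu1}.
In part (2), \cite{Wu1} asserts equality with no condition, and \textit{that assertion is false}.
The proof there obtains a valuation $v$ as in (2) from \cite[2.6]{RS}.
But that result provides a valuation of $L$, whose restriction to $F$ may split in $L$.
Section~\ref{unitary} shows that Theorem~\ref{main}(2) covers every case in which the equality is true, and computes the invariant in the others.

\begin{thm}\label{rest}
In Theorem~\ref{main}(2), suppose that $D\otimes_FL\otimes_FF_v$ is division for no divisorial $v$.
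Then $u^0(D\otimes_FL/F)=3$ if $L\otimes_FF_v$ is a field for some divisorial $v$, and $u^0(D\otimes_FL/F)=1$ otherwise.
Both cases occur.
\end{thm}

We compare our proof of Theorem~\ref{main} with earlier work.
Like \cite{Mah} and \cite{Wu1}, we regard $h(x,x)=0$ as a system of quadratic equations.
As in \cite{Wu1}, we solve it over an extension of odd degree by Heath-Brown's theorem \cite{HB} and Leep's argument \cite{Leep}.
To return to $F$, Wu uses a theorem of Parimala, Sridharan and Suresh \cite{PSS} and his own Hasse principle for hermitian spaces \cite{Wu2}.
Our observation is that the extension may be taken cyclic of arbitrarily large prime degree.
Nokhodkar \cite{Nok} has recently proved that anisotropy is preserved by Galois extensions of odd degree prime to the index, by descending Galois-invariant anisotropic forms and applying \cite{BL}.
Proposition~\ref{cyclic} is a special case of his theorem and follows the same plan.
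We prove it in full: as the degree exceeds every dimension involved, no reduction of the rank is needed, and the descent comes down to one determinant.

For the lower bounds we pass, as Wu does, to a valuation at which $D$ remains division.
We then use only the elementary half of the Springer--Larmour argument \cite{Lar}.
The ratio $\rho$ is the mean of the ratios attached to the two residue forms, so we never have to lift involutions or determine the types of the residue involutions.

\section{Preliminaries}\label{pre}
Hermitian spaces are nonsingular.
We freely use Witt decomposition and Morita equivalence \cite[Ch.~I]{Knus}, and the classical theory of division algebras over complete and global fields \cite[\S\S12, 13, 32]{Rei}.
The proofs of Theorems~\ref{bound} and~\ref{main} also use the next three results.

\begin{thm}[Heath-Brown \cite{HB}]\label{HB}
Over a $p$-adic field whose residue field has at least $(2r)^r$ elements, any $r$ quadratic forms in more than $4r$ variables have a nontrivial common zero.
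\end{thm}

\begin{thm}[{Bayer-Fluckiger, Lenstra \cite[1.2]{BL}}]\label{BL}
For an extension $M/k$ of odd degree, scalar extension to $D\otimes_kM$ is injective on the Witt group of $\varepsilon$-hermitian spaces over $(D,\sigma)$.
\end{thm}

\begin{thm}[{Colliot-Th\'el\`ene, Parimala, Suresh \cite[3.1, 3.2]{CPS}}]\label{CPS}
An anisotropic quadratic form in at least three variables over a semi-global field $F$ remains anisotropic over $F_v$ for some divisorial $v$.
\end{thm}

In the rest of this section $k$ is any subfield of finite codimension of the center of $D$, and involutions are $k$-linear.
This does not affect $\rho$.
We say that the $k$-algebra $D$ has \textit{property $P(c)$} if
\[
u(D,\sigma,\varepsilon)\ge c\,\rho(D,\sigma,\varepsilon)\quad\text{for every $k$-linear involution $\sigma$ and $\varepsilon=\pm1$.}
\]

\begin{lem}\label{double}
Let $v$ be a discrete valuation of $k$ with residue field $\overline k$, $\Char\overline k\ne2$.
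Suppose that $D\otimes_kk_v$ is division, with residue division algebra $\overline D$.
If the $\overline k$-algebra $\overline D$ has property $P(c)$, then $D$ has property $P(2c)$.
\end{lem}

\begin{proof}
Fix $\sigma$ and $\varepsilon$.
The valuation $v$ extends uniquely to $D\otimes_kk_v$.
Let $w$ be the restriction of this extension to $D$, rescaled to have value group $\mathbb Z$.
By uniqueness, $w\circ\sigma=w$.
Put $O_i=\{x\in D\mid w(x)\ge i\}$.
Then $O_0$ is a lattice in $D$ over the valuation ring of $k$, and each $G_i=O_i/O_{i+1}$ has dimension $f=\dim_{\overline k}\overline D$ over $\overline k$.
Let $s_i$ be the dimension of the subspace of $G_i$ fixed by $\varepsilon\sigma$.

Choose $t\in D$ with $w(t)=1$.
The map $x\mapsto\sigma(t)xt$ commutes with $\sigma$ and induces $G_i\simeq G_{i+2}$, so $s_{i+2}=s_i$.
Let $\pi$ be a parameter of $k$ and $e=w(\pi)$.
The module $O_0/\pi^2O_0$ is filtered with quotients $G_0,\dots,G_{2e-1}$.
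Taking fixed points of $\varepsilon\sigma$ is exact, since $2$ is a unit.
The lengths of this module and of its fixed part are therefore
$2\dim_kD=2ef$ and $2\dim_k\Sym^\varepsilon(D,\sigma)=e(s_0+s_1)$.
Hence
\begin{equation}\label{mean}
2\rho(D,\sigma,\varepsilon)=s_0/f+s_1/f.
\end{equation}

For $i=0,1$ we construct an $\varepsilon$-hermitian form $h_i$ of rank at least $cs_i/f$ such that $w(h_i(x,x))\in i+2\mathbb Z$ for all $x\ne0$.
If $s_i=0$, take the zero space.
Otherwise, averaging a lift of a nonzero fixed element of $G_i$ gives $a\in\Sym^\varepsilon(D,\sigma)$ with $w(a)=i$.
The involution $\tau(x)=a^{-1}\sigma(x)a$ preserves $w$, and $\varepsilon\sigma(ax)=a\tau(x)$.
Thus multiplication by $a$ identifies $\Sym^1(\overline D,\overline\tau)$ with the fixed part of $G_i$, and $\rho(\overline D,\overline\tau,1)=s_i/f$.
By hypothesis there is an anisotropic hermitian form over $(\overline D,\overline\tau)$ of rank $n\ge cs_i/f$.
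Lift its Gram matrix to a $\tau$-hermitian matrix over $O_0$, and let $g$ be the resulting form on $D^n$.
Then $h_i=ag$ is $\varepsilon$-hermitian over $(D,\sigma)$.
A nonzero vector can be written $x=yt^j$, where $y\in O_0^n$ has nonzero reduction.
Since $g(y,y)$ is a unit, $w(h_i(x,x))=i+2j$.

By parity $h_0\perp h_1$ is anisotropic.
By \eqref{mean} its rank is at least $2c\,\rho(D,\sigma,\varepsilon)$.
\end{proof}

\begin{cor}\label{four}
If $p\ne2$ and $k$ is a $p$-adic field or a global function field of characteristic $p$, then every division $k$-algebra $D$ has property $P(4)$.
\end{cor}

\begin{proof}
A division algebra over a finite field is a field, and it has property $P(2)$.
Indeed $\rho=1$ for quadratic forms, where there is an anisotropic plane; $\rho=0$ for alternating forms; and $\rho=\frac12$ for $\sigma\ne\Id$, where there is a space of rank one.
So Lemma~\ref{double} settles the $p$-adic case.

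In the global case fix $\sigma$ and replace $k$ by the fixed field of $\sigma$ in the center $Z$ of $D$.
If $Z=k$, then $D$ has period at most $2$.
By the Albert--Brauer--Hasse--Noether theorem it has degree at most $2$ and remains division at some place, and Lemma~\ref{double} applies again.

If $Z\ne k$, we need an anisotropic plane.
After scaling by an element of $Z$ we may take $\varepsilon=1$.
Choose $b\in k^*$ which is not a norm from $Z$, for instance a parameter at an inert place.
The reduced norm is a form of degree $d$ over $k$ on the $d^2$-dimensional space $\Sym^1(D,\sigma)$.
As $k$ is a $C_2$-field \cite{Lang}, the equation $\Nrd(a)=bz^d$ has a nonzero solution in $\Sym^1(D,\sigma)\times k$.
Here $z\neq0$ because $D$ is division, so we may take $z=1$.
If $\langle1,-a\rangle$ were isotropic, then $a=\sigma(x)x$ for some $x$, and $b=N_{Z/k}(\Nrd(x))$, a contradiction.
\end{proof}

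\section{Division algebras over $p$-adic function fields}\label{upper}
Let $D$, $\sigma$, $k$ and $\varepsilon$ be as at the start of the introduction.
A subscript $M$ denotes scalar extension from $k$ to $M$.

\begin{prop}[cf.\ \cite{Nok}]\label{cyclic}
Let $(V,h)$ be an $\varepsilon$-hermitian space over $(D,\sigma)$, and let $M/k$ be cyclic of odd prime degree $\ell>\dim_kV$.
If $h_M$ is isotropic, then so is $h$.
\end{prop}

\begin{proof}
The algebra $D_M$ is division, since the $k$-dimension of any right ideal is divisible by the coprime integers $\dim_kD$ and $\ell$.
Let $\gamma$ generate $\Gal(M/k)$; it acts on $D_M$ and $V_M$.
Write $V_M=W\perp H$ with $W$ anisotropic and $H\neq0$ hyperbolic.
Then $\gamma W\perp\gamma H$ is another Witt decomposition, so $\gamma W$ is isometric to $W$.
Composing $\gamma$ with an isometry gives an additive bijection $\varphi\colon W\to W$ with
\begin{equation}\label{semi}
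\varphi(xa)=\varphi(x)\gamma(a),\qquad h_M(\varphi x,\varphi y)=\gamma(h_M(x,y))
\end{equation}
for $x,y\in W$ and $a\in D_M$.
We claim that some map $\psi$ with the same properties satisfies $\psi^\ell=\Id$.

Being anisotropic, $W$ is an orthogonal sum of minimal nonzero $\varphi$-stable $D_M$-subspaces.
To prove the claim we may treat these separately, so suppose that $W$ is minimal.
The map $\alpha=\varphi^\ell$ is a $D_M$-linear isometry commuting with $\varphi$.
Elements of $R=k[\alpha]$ have $\varphi$-stable kernels, so $R$ is a field.
The characteristic polynomial of $\alpha$ on the $M$-space $W$ is fixed by $\gamma$, because $\varphi\alpha\varphi^{-1}=\alpha$.
Hence $[R:k]\le\dim_MW<\ell$, and $E=R\otimes_kM$ is a field, cyclic over $R$ with group $\langle\gamma\rangle$.
It acts on $W$ by $D_M$-linear maps, and $\varphi z=\gamma(z)\varphi$ for $z\in E$.
The adjoint involution $z\mapsto z^*$ of the form on $W$ fixes $M$ and inverts $\alpha$.
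So it preserves $E$ and commutes with $\gamma$, and hence with $N=N_{E/R}$.

Let $n=\dim_EW$, so that $0<n<\ell$.
Let $B$ be the matrix of $\varphi$ in an $E$-basis of $W$, and $\delta=\det B$.
From $B\,\gamma(B)\cdots\gamma^{\ell-1}(B)=\alpha I_n$ we get $N(\delta)=\alpha^n$.
Therefore
\[
N(\delta/\delta^*)=\alpha^{2n},\qquad N(\alpha)=\alpha^\ell.
\]
Choose integers $i,j$ with $2ni+\ell j=1$ and put $\beta=(\delta/\delta^*)^i\alpha^j$.
Then $\beta^*\beta=1$ and $N(\beta)=\alpha$.
So $\psi=\beta^{-1}\varphi$ satisfies \eqref{semi}, and $\psi^\ell=N(\beta)^{-1}\varphi^\ell=\Id$.
This proves the claim.

We return to the whole anisotropic part $W$.
By Galois descent for vector spaces, the fixed points of $\psi$ form a $D$-space $W_0$ with $W_0\otimes_kM=W$.
By \eqref{semi}, $h_M$ restricts to a $D$-valued form $h_0$ on $W_0$.
The forms $h$ and $h_0$ become Witt equivalent over $M$, so they are Witt equivalent by Theorem~\ref{BL}.
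As $h_0$ has smaller rank, $h$ is isotropic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Let $K$ be the $p$-adic field.
After a finite extension of $K$ inside $k$, we may assume that $K$ is algebraically closed in $k$.
Let $(V,h)$ have rank greater than $2^{m+2}\rho(D,\sigma,\varepsilon)$.
Put $n=\dim_kV$ and $r=\dim_k\Sym^\varepsilon(D,\sigma)$, so that $n>2^{m+2}r$.
In $k$-bases, $x\mapsto h(x,x)$ is a system of $r$ quadratic forms in $n$ variables.

Let $A_s\subset k$ be the $K$-span of the products of at most $s$ coefficients of these forms, including the empty product.
The system restricts to a quadratic map of $K$-spaces
\[
q\colon A_s^{\,n}\longrightarrow A_{2s+1}^{\,r}.
\]
For large $s$, the Hilbert function $\dim_KA_s$ is a polynomial in $s$ of degree at most $m$.
So $\dim_KA_{2s+1}/\dim_KA_s$ tends to a limit which is at most $2^m$, and we can fix $s$ with $n\dim_KA_s>4r\dim_KA_{2s+1}$.

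By Theorem~\ref{HB}, for all large $\ell$ the map $q$ has a nontrivial zero over the unramified extension $K_\ell/K$ of degree $\ell$.
This zero is an isotropic vector of $h$ over the field $M=k\otimes_KK_\ell$, which is cyclic of degree $\ell$ over $k$.
Take for $\ell$ a large odd prime with $\ell>n$, and apply Proposition~\ref{cyclic}.
\end{proof}

\section{Division algebras over semi-global fields}\label{exact}
The two bounds now meet.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A=D$ in (1) and (3), and $A=D\otimes_FL$ in (2).
Let $\sigma$ be an $F$-linear involution of $A$, unitary in case (2).
Theorem~\ref{bound} with $m=1$ gives
\[
u(A,\sigma,\varepsilon)\le 8\rho(A,\sigma,\varepsilon).
\]
If $A\otimes_FF_v$ is division for a divisorial $v$, its residue algebra has property $P(4)$ by Corollary~\ref{four}.
Then $A$ has property $P(8)$ by Lemma~\ref{double}, and the inequality is an equality.
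With $\rho=\frac12$ this proves (2).

A quaternion algebra is division if and only if its norm form is anisotropic, and a biquaternion algebra is division if and only if its Albert form is anisotropic \cite[III.2.7, III.4.8]{Lam}.
So in (1) and (3) such a $v$ exists by Theorem~\ref{CPS}.
Hence $u^\pm(D)=4(d\pm1)/d$, which gives $6$ and $2$ for $d=2$, and $5$ and $3$ for $d=4$.
\end{proof}

\section{Quaternion algebras with unitary involution}\label{unitary}
This section treats the cases in which the equality in Theorem~\ref{main}(2) fails.
Nothing above depends on it.

\begin{lem}\label{square}
Let $F$ be a semi-global field, $x\in F^*$ and $v$ a divisorial valuation.
Then $1-x$ or $1-p/x$ is a nonzero square in $F_v$.
\end{lem}

\begin{proof}
The field $F_v$ has a henselian valuation of residue characteristic $p$: either $v$, or its composite with the valuation of the $p$-adic residue field.
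Since $x\cdot(p/x)=p$, one of $x$ and $p/x$ has positive value.
Apply Hensel's lemma.
\end{proof}

Our first example uses a quadratic extension which splits at every divisorial valuation, as in \cite[\S6]{CPS}.

\begin{exa}\label{one}
Let $x$ be an indeterminate, $\lambda=1-x$, $\mu=1-p/x$, and
\[
F=\mathbb Q_p(x)(\sqrt{\lambda\mu}),\qquad L=F(\sqrt\lambda)=\mathbb Q_p(x)(\sqrt\lambda,\sqrt\mu).
\]
None of $\lambda$, $\mu$, $\lambda\mu$ is a square in $\mathbb Q_p(x)$, so $[L:F]=2$.
Let $D$ be the scalar extension to $F$ of the quaternion division algebra over $\mathbb Q_p$.
As $1-p$ is a square in $\mathbb Q_p$, the substitution $x=1-s^2$ embeds $L$ in $\mathbb Q_p((s))$.
Hence $A=D\otimes_FL$ is division.
We show that $u^0(A/F)=1$.

Let $\sigma$ be a unitary $L/F$-involution of $A$, and let $a\ne0$ be symmetric.
The subfield $F'=F(a)$ of $A$ is semi-global, and $\sigma$ induces the nontrivial automorphism of $F'(\sqrt\lambda)/F'$.
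Since $\lambda\mu$ is a square in $F'$, Lemma~\ref{square} shows that $\lambda$ is a square in every divisorial completion of $F'$.
By Theorem~\ref{CPS}, the quadratic form $\langle1,-\lambda,-a\rangle$ is isotropic over $F'$.
Thus $a=\sigma(z)z$ for some $z\in F'(\sqrt\lambda)$.
So all hermitian spaces of rank one over $(A,\sigma)$ are isometric, and every space of rank two is isometric to the isotropic space $\langle1,-1\rangle$.
\end{exa}

\begin{exa}\label{three}
Keep $\lambda$ and $\mu$, and let $c\in\mathbb Q_p^*$ be a nonsquare.
Put $F=\mathbb Q_p(x)$, $L=F(\sqrt\lambda)$ and $D=(c,\mu)$.
The field $L$ embeds in $\mathbb Q_p((x-p))$, in which $\mu$ is a parameter, so $D\otimes_FL$ is division.
By Lemma~\ref{square}, each divisorial completion of $F$ splits $L$ or $D$.
At the place $x=1$ the extension $L/F$ is ramified.
So we are in the first case of Theorem~\ref{rest}.
\end{exa}

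For the upper bounds in Theorem~\ref{rest}, and only there, we use Wu's Hasse principle \cite[Thm.~1.2]{Wu2} (see also \cite{Guh}) in the following case.
\textit{If $h$ is a hermitian space over a quaternion $L$-algebra with a unitary $L/F$-involution, then a projective homogeneous space under $U(h)$ with an $F_v$-point for every divisorial $v$ has an $F$-point.}

\begin{proof}[Proof of Theorem~\ref{rest}]
Write $A=D\otimes_FL$, $L_v=L\otimes_FF_v$ and $A_v=A\otimes_FF_v$.
Let $h$ be a hermitian space of rank $n\ge2$ over $A$.
Its totally isotropic submodules of reduced dimension $2$ form a projective homogeneous space $X$ under $U(h)$, and $h$ is isotropic if and only if $X(F)\ne\emptyset$.

If $L_v$ is not a field, all hermitian spaces on $A_v^n$ are isometric.
Then $h_{F_v}$ contains $\langle1,-1\rangle$, and $X(F_v)\ne\emptyset$.
When this happens for every divisorial $v$, the Hasse principle gives $u^0(A/F)=1$.

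If $L_v$ is a field, then $A_v\simeq M_2(L_v)$ by hypothesis.
Under Morita equivalence $h_{F_v}$ becomes a hermitian form of dimension $2n$ over $L_v/F_v$, and $X(F_v)\ne\emptyset$ exactly when this form has Witt index at least $2$.
Quadratic forms in more than $8$ variables over $F_v$ are isotropic \cite[VI.1.10]{Lam}, hence so are hermitian forms over $L_v/F_v$ of dimension more than $4$.
Thus $X(F_v)\ne\emptyset$ for $n\ge4$, and the Hasse principle gives $u^0(A/F)\le3$.

Now fix $v$ such that $L_v$ is a field.
By Corollary~\ref{four} and Lemma~\ref{double}, there is an anisotropic hermitian form of dimension $4$ over $L_v/F_v$.
Its sum with a hyperbolic plane has Witt index $1$ and corresponds to a hermitian space on $A_v^3$.
Isometry classes of nonsingular Gram matrices over $A_v$ are open, by the implicit function theorem.
So this space is isometric to $h_{F_v}$ for some $h$ of rank $3$ over $A$.
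For this $h$ we have $X(F_v)=\emptyset$.
Hence $h$ is anisotropic and $u^0(A/F)=3$.

Examples~\ref{one} and~\ref{three} show that both cases occur.
\end{proof}

\end{document}
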